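\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\B}{\mathbf{B}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Uq}{U_q(\mathfrak{q}(n))}
\newcommand{\Bg}{B_{\mathfrak{gl}}}
\newcommand{\la}{\lambda}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\tf}{\tilde f}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rw}{\operatorname{rw}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Gr}{\operatorname{Gr}}

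\title[Saturation for the quantum queer superalgebra]
{Saturation for the quantum queer superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{queer crystals, Schur $P$-functions, Horn inequalities, saturation}
\subjclass[2020]{17B37, 05E05, 14N15}

\begin{document}

\begin{abstract}
We solve the saturation problem for tensor modules over the quantum
queer superalgebra $\Uq$, or equivalently for products of Schur
$P$-functions. We show that the least saturation factor is $2$ for
every $n\ge3$, and that the saturated cone is given by Horn's
inequalities. For typical highest weights, we also determine the linear
inequalities which decide, without any dilation, whether a given
component occurs.
\end{abstract}

\maketitle

\section*{Introduction}

A central achievement of combinatorial representation theory is the
solution of Horn's problem by Klyachko and by Knutson and Tao
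\cite{Kly,KT}. It says that a Littlewood--Richardson coefficient
$c^\nu_{\la,\mu}$ is nonzero exactly when $(\la,\mu,\nu)$ satisfies an
explicit system of linear inequalities. Its decisive step is the
\emph{saturation theorem}: if $c^{m\nu}_{m\la,m\mu}\ne0$ for some
$m\ge1$, then $c^\nu_{\la,\mu}\ne0$. For other reductive groups one looks
for a \emph{saturation factor}, a single dilation which works whenever
some dilation does. Such factors were found in \cite{KM}, and the factor
$2$ was obtained for symplectic and orthogonal groups in \cite{BK,Sam}.

The queer Lie superalgebra $\q(n)$ has remained outside this picture.
Up to powers of $2$, the multiplicities in products of its tensor
modules are the structure constants $f^\nu_{\la,\mu}$ of Schur
$P$-functions. These numbers also govern the Schubert calculus of
maximal isotropic Grassmannians \cite{Pr}, and they have several
combinatorial descriptions \cite{St,G2,CK}. The closest earlier result
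to ours is the recursive criterion for $f^\nu_{\la,\mu}\neq0$ of Purbhoo
and Sottile \cite{PS}. Its inequalities count boxes of shifted diagrams,
and they are indexed by Schubert problems whose size grows with $\nu_1$,
so that the system itself changes under dilation. Robichaux, Yadav and
Yong observed that saturation fails for $f^\nu_{\la,\mu}$
\cite[Remark 7.7]{RYY}; see also \cite{PR1}. As far as we know, no
saturation factor independent of $n$ has been available.

In this paper, we prove that $2$ is such a factor. For strict partitions
$\la,\mu,\nu$ and every $m\ge2$, we show that
\[
f^{m\nu}_{m\la,m\mu}\ne0\quad\Longleftrightarrow\quad c^\nu_{\la,\mu}\ne0 .
\]
In fact, $f^\nu_{\la,\mu}$ and $c^\nu_{\la,\mu}$ vanish together as soon
as consecutive parts of $\nu$ differ by at least $2$. Both statements
hold for any number of tensor factors.

We describe tensor products using the crystal basis theory of Grantcharov, Jung,
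Kang, Kashiwara and Kim \cite{G1}. Their idea is to discard the Clifford
multiplicities of a $\Uq$-module and to regard what remains as a
$\gl(n)$-crystal with one more family of arrows. The components of a
tensor product can then be recognized from the even arrows and a
strictness condition on weights. For \emph{typical} weights, those with
at most one zero coordinate, this condition is a translate of ordinary
dominance. We use this to solve the typical case completely. The answer
is a system of inequalities
\[
\sum_{c\in K}\nu_c+2e\ \le\ \sum_{a\in I}\la_a+\sum_{b\in J}\mu_b ,
\]
one for every nonempty Schubert problem $(I,J;K)$ on a Grassmannian
$\Gr(k,n)$, where $e$ is the dimension of the problem. Horn's
inequalities are those with $e=0$. The coefficient of $e$ is the source
of the saturation factor.

At atypical weights the strictness condition is no longer convex, and
neither is the set of triples with $f^\nu_{\la,\mu}\ne0$. We show that
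the inequalities of the typical case are nevertheless sufficient for
all weights. This step is geometric, and we do not know a proof of it by
crystals. We use the tangent space criterion of \cite{Be,PS} and count
the parameters of an alternating form which obstructs transversality.
Counts of this kind go back to Schofield \cite{Sch}, and the
stratification by rank is also used in \cite{PS}. Our count records only
the first $\ell(\la)$ steps of the flag attached to $\la$, and this makes
it linear in the highest weights.

As an application, nonvanishing can be decided in deterministic
polynomial time, with weights written in binary, if the factors are
typical or the parts of $\nu$ differ by at least $2$. The algorithm of
\cite{PR2} applies to all triples, but it is randomized and its running
time is polynomial in $\nu_1$ rather than in $\log\nu_1$. We
also show that computing $f^\nu_{\la,\mu}$ is $\#\mathrm P$-complete,
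which is the queer counterpart of Narayanan's theorem \cite{Na}.

The paper has four sections. Section 1 derives multiplicity formulas
from the tensor product rule. Section 2 introduces the inequalities and
treats typical weights. Section 3 contains the dimension estimates for
alternating forms. The main theorem and its corollaries are proved in
Section 4.

\section{Tensor products of queer crystals}

Fix $n\ge2$, and write $[a]=\{1,\ldots,a\}$. A partition $\la$ with
$\ell(\la)\le n$ nonzero parts is regarded as an element of
$\Z^n=\bigoplus_i\Z\epsilon_i$. Let $\Lambda^+$ be the set of those which
are \emph{strict}, that is, whose nonzero parts are distinct. Put
$\delta=(n-1,\ldots,1,0)$.

\begin{definition}
Let $\la\in\Lambda^+$.
\begin{enumerate}[\rm(a)]
\item We call $\la$ \emph{typical} if $\ell(\la)\ge n-1$, or equivalently
if $\la-\delta$ is a partition.
\item We call $\la$ \emph{sparse} if $\la_i-\la_{i+1}\ge2$ for
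$1\le i<\ell(\la)$.
\end{enumerate}
\end{definition}

A $\q(n)$-crystal is a $\gl(n)$-crystal with an additional pair of odd
operators $\tilde e_{\bar1},\tf_{\bar1}$. The crystal of the vector
representation is $\B=[n]$, with $\wt(i)=\epsilon_i$, $\tf_i(i)=i+1$ and
$\tf_{\bar1}(1)=2$. On a tensor product we have
\begin{equation}\label{eq:tensor}
\tf_i(b_1\otimes b_2)=
\begin{cases}
\tf_ib_1\otimes b_2&\text{if }\varphi_i(b_1)>\varepsilon_i(b_2),\\
b_1\otimes\tf_ib_2&\text{otherwise}.
\end{cases}
\end{equation}
The odd operators act on $b_1$ if the first two coordinates of
$\wt(b_2)$ vanish, and on $b_2$ otherwise \cite[Theorem 2.7]{G1}. We
write $B(\la)$ for the crystal of an irreducible $\Uq$-module of highest
weight $\la\in\Lambda^+$, and $\Bg(\kappa)$ for the connected
$\gl(n)$-crystal of highest weight $\kappa$.

\begin{theorem}[{\cite[Theorem 4.6]{G1}, \cite{G2}}]\label{th:crystal}
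\hfill
\begin{enumerate}[\rm(a)]
\item Up to isomorphism, the connected components of the tensor powers of
$\B$ are the $B(\la)$ with $\la\in\Lambda^+$. Each $B(\la)$ has exactly one
highest weight vector $b_\la$. It has weight $\la$ and is in particular a
$\gl(n)$-highest weight vector.
\item The highest weight vectors of $\B\otimes B(\la)$ are the elements
$1\otimes\tf_1\cdots\tf_{j-1}b_\la$ with $\la+\epsilon_j\in\Lambda^+$.
\item The character of $B(\la)$ is the Schur $P$-polynomial
$P_\la(x_1,\ldots,x_n)$.
\end{enumerate}
\end{theorem}

For $\bla=(\la^1,\ldots,\la^s)$ with $s\ge2$, define
\[
s_{\la^1}\cdots s_{\la^s}=\sum_\nu c^\nu_{\bla}\,s_\nu,\qquad
P_{\la^1}\cdots P_{\la^s}=\sum_\nu f^\nu_{\bla}\,P_\nu ,
\]
where all partitions in the second formula are strict. These numbers do
not depend on $n$. By Theorem~\ref{th:crystal}, $f^\nu_{\bla}$ is the
multiplicity of $B(\nu)$ in $B(\la^1)\otimes\cdots\otimes B(\la^s)$.
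Hence it is nonzero exactly when the corresponding tensor product of
$\Uq$-modules has a summand of highest weight $\nu$.

The \emph{lowest weight vector} $b^\la$ of $B(\la)$ is the lowest element
of the $\gl(n)$-component containing $b_\la$. Thus every component of
$\B^{\otimes m}$ has exactly one lowest weight vector. Let $\rw(b)$ denote
$\wt(b)$ with its coordinates reversed. The next lemma is contained in
\cite{G2}; we recall how it follows from Theorem~\ref{th:crystal}.

\begin{lemma}\label{le:lowest}
An element $u_1\otimes\cdots\otimes u_m$ of $\B^{\otimes m}$ is a lowest
weight vector if and only if $\rw(u_t\otimes\cdots\otimes u_m)\in\Lambda^+$
for all $t$.
\end{lemma}

\begin{proof}
The case $m=1$ is clear. Let $D\simeq B(\la)$ be a component of
$\B^{\otimes(m-1)}$, and let $D_0\simeq\Bg(\la)$ be the $\gl(n)$-component
of its highest weight vector. By Theorem~\ref{th:crystal}(b), the highest
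weight vectors of $\B\otimes D$ lie in $\B\otimes D_0$, and their weights
are the strict partitions $\la+\epsilon_j$. By \eqref{eq:tensor}, the
$\gl(n)$-lowest elements of $\B\otimes D_0$ are the
$(n+1-j)\otimes b^\la$ for which $\la+\epsilon_j$ is a partition. Such an
element has reversed weight $\la+\epsilon_j$. Hence it is a lowest weight
vector exactly when $\la+\epsilon_j$ is strict, and we conclude by
induction on $m$.
\end{proof}

\begin{prop}\label{prop:shift}
Let $C$ be a union of components of $\B^{\otimes m}$, and let
$\mu,\nu\in\Lambda^+$ with $\mu$ typical. Let $M$ be the multiplicity of
$B(\nu)$ in $C\otimes B(\mu)$.
\begin{enumerate}[\rm(a)]
\item If $\nu$ is not typical, then $M=0$. Otherwise $M$ is the
multiplicity of $\Bg(\nu-\delta)$ in the $\gl(n)$-crystal
$C\otimes\Bg(\mu-\delta)$.
\item If $\mu_i-\mu_{i+1}>m$ for all $i<n$, then $M$ is the number of
elements of $C$ of weight $\nu-\mu$.
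\end{enumerate}
\end{prop}

\begin{proof}
For $u=u_1\otimes\cdots\otimes u_m\in C$, put
$\xi^t=\mu+\rw(u_t\otimes\cdots\otimes u_m)$. By Lemma~\ref{le:lowest},
$M$ counts the $u$ for which $\xi^1=\nu$ and every $\xi^t$ lies in
$\Lambda^+$. The first $n-1$ coordinates of $\xi^t$ are positive, so
$\xi^t\in\Lambda^+$ if and only if $\xi^t-\delta$ is a partition. By
\eqref{eq:tensor}, the latter conditions select the lowest elements of
the $\gl(n)$-components of $C\otimes\Bg(\mu-\delta)$. This proves (a).

In (b), every $\xi^t$ is automatically strict. Thus $M$ counts the $u$
with $\rw(u)=\nu-\mu$, and the character of $C$ is symmetric.
\end{proof}

\begin{corollary}\label{cor:typical}
If $\la^1,\ldots,\la^s,\nu$ are typical, then $f^\nu_{\bla}$ is the
coefficient of $s_{\nu-\delta}$ in
$s_{\la^1-\delta}\cdots s_{\la^s-\delta}\,(s_\delta)^{s-1}$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:shift}(a) with $\mu=\la^s$ and
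$C=B(\la^1)\otimes\cdots\otimes B(\la^{s-1})$. For typical $\la$, the
symmetrization formula \cite[III, (2.2)]{Mac} at $t=-1$ gives
$P_\la=s_{\la-\delta}\prod_{i<j}(x_i+x_j)=s_{\la-\delta}s_\delta$ in $n$
variables. This determines the character of $C$.
\end{proof}

For arbitrary weights we have the following consequence of Hall's
theorem.

\begin{prop}\label{prop:hall}
If $f^\nu_{\bla}\ne0$, then $c^\nu_{\bla}\ne0$.
\end{prop}

\begin{proof}
For $s=2$, the two numbers are the values at $t=-1$ and $t=0$ of a
structure constant of the Hall--Littlewood functions. Such a polynomial
is identically zero if it vanishes at $t=0$
\cite[II, (4.3) and III, \S3]{Mac}. The general case follows by induction
on $s$, because all the coefficients are nonnegative.
\end{proof}

\section{The queer Horn inequalities}

For a set $I=\{i_1<\cdots<i_k\}$ of positive integers and a partition
$\la$, put
\[
\pi(I)=(i_k-k,\ldots,i_1-1),\qquad d(I)=|\pi(I)|,\qquad
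\la_I=\sum_{i\in I}\la_i ,
\]
where $\la_i=0$ for $i>\ell(\la)$. Note that
\begin{equation}\label{eq:inv}
d(I)=\#\{(b,a)\,;\ 1\le b<a,\ b\notin I,\ a\in I\}.
\end{equation}

\begin{definition}
Let $I_1,\ldots,I_s,K$ be sets of $k\ge1$ positive integers with
$K\subset[n]$. The tuple $(\bI;K)=(I_1,\ldots,I_s;K)$ is
\emph{admissible} if $s_{\pi(I_1)}\cdots s_{\pi(I_s)}$ contains some
$s_\kappa$ with $\kappa\subset\pi(K)$. Its \emph{excess} is
\[
e(\bI;K)=d(K)-\sum_jd(I_j).
\]
\end{definition}

For an admissible tuple we have $e(\bI;K)\ge0$, and $I_j\subset[n]$
because $\pi(I_j)\subset\pi(K)$. The solution of Horn's problem takes the
following form.

\begin{theorem}[{\cite{Kly,KT}; see \cite[Theorem 17]{Fu}}]\label{th:horn}
Let $\la^1,\ldots,\la^s,\nu$ be partitions with at most $n$ parts such
that $|\nu|=\sum_j|\la^j|$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $c^\nu_{\bla}\ne0$.
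\item $\nu_K\le\sum_j\la^j_{I_j}$ for every admissible tuple of excess $0$.
\item There are Hermitian $n\times n$ matrices with spectra
$\la^1,\ldots,\la^s$ whose sum has spectrum $\nu$.
\end{enumerate}
\end{theorem}

To an admissible tuple of any excess we attach the \emph{queer Horn
inequality}
\begin{equation}\label{eq:Q}
\nu_K+2\,e(\bI;K)\ \le\ \sum_{j=1}^s\la^j_{I_j}.
\end{equation}

\begin{prop}\label{prop:typical}
Let $\la^1,\ldots,\la^s,\nu$ be typical, with $|\nu|=\sum_j|\la^j|$. Then
$f^\nu_{\bla}\ne0$ if and only if \eqref{eq:Q} holds for every admissible
tuple.
\end{prop}

\begin{proof}
We apply Theorem~\ref{th:horn} to the product of $2s-1$ Schur functions
in Corollary~\ref{cor:typical}. It shows that $f^\nu_{\bla}\ne0$ if and
only if
\begin{equation}\label{eq:long}
(\nu-\delta)_K\le\sum_{j=1}^s(\la^j-\delta)_{I_j}+\sum_{j=1}^{s-1}\delta_{L_j}
\end{equation}
for all admissible tuples $(I_1,\ldots,I_s,L_1,\ldots,L_{s-1};K)$ of excess
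$0$.

A tuple $(\bI;K)$ can be completed in this way exactly when it is
admissible. Indeed, we have $\kappa\subset\pi(K)$ if and only if
$s_{\pi(K)}$ occurs in $s_\kappa s_{\pi(L_1)}$ for some $L_1$, and we may
take $L_2=\cdots=L_{s-1}=[k]$. Every completion satisfies
$\sum_jd(L_j)=e(\bI;K)$.

Now $\delta_I=\delta_{[k]}-d(I)$ for every $k$-element set $I\subset[n]$.
(This property of the staircase is also the basis of \cite{CKM}.) After
substituting it in \eqref{eq:long}, the terms $\delta_{[k]}$ cancel and we
obtain
\[
\nu_K+d(K)\le\sum_j\la^j_{I_j}+\sum_jd(I_j)-e(\bI;K).
\]
This is \eqref{eq:Q}.
\end{proof}

\begin{example}\label{ex:fail}
Let $n=3$, $\la=\mu=(2,1,0)$ and $\nu=(3,2,1)$. The tuple
$(\{1\},\{1\};\{3\})$ is admissible of excess $2$, and \eqref{eq:Q} would
read $1+4\le2+2$. Hence $f^\nu_{\la,\mu}=0$, although $c^\nu_{\la,\mu}=2$.
\end{example}

Gaps of size $2$ make the inequalities of positive excess redundant.

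\begin{lemma}\label{le:gap}
Let $\la^1,\ldots,\la^s,\nu\in\Lambda^+$ satisfy $c^\nu_{\bla}\ne0$.
Assume that $\nu$ is sparse, or that $\la^j-2\delta$ is a partition for
some $j$. Then \eqref{eq:Q} holds for every admissible tuple with
$K\subset[\ell(\nu)]$.
\end{lemma}

\begin{proof}
Write $e=e(\bI;K)$.

\medskip\noindent
{\bf Case 1:} $\nu$ is sparse.

By admissibility, there is a $k$-element set $K'$ such that
$\pi(K')\subset\pi(K)$ and $(\bI;K')$ is admissible of excess $0$. The
$t$-th element of $K'$ is at most the $t$-th element of $K$, and these
differences add up to $e$. Hence $\nu_K+2e\le\nu_{K'}$. By
Theorem~\ref{th:horn}, we have $\nu_{K'}\le\sum_j\la^j_{I_j}$.

\medskip\noindent
{\bf Case 2:} $\la^j-2\delta$ is a partition, say for $j=1$.

Choose $L$ such that $s_{\pi(K)}$ occurs in
$s_{\pi(L)}s_{\pi(I_1)}\cdots s_{\pi(I_s)}$. Then some constituent
$s_{\pi(I')}$ of $s_{\pi(L)}s_{\pi(I_1)}$ makes $(I',I_2,\ldots,I_s;K)$
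admissible of excess $0$. We have $I'\subset[n]$,
$\pi(I_1)\subset\pi(I')$ and $d(I')=d(I_1)+e$. It follows that
$\la^1_{I'}\le\la^1_{I_1}-2e$, and Theorem~\ref{th:horn} again gives
\eqref{eq:Q}.
\end{proof}

\section{Alternating forms and flags}

In this section we fix $\la^1,\ldots,\la^s,\nu\in\Lambda^+$, not
necessarily typical, with $|\nu|=\sum_j|\la^j|$. Choose an integer
$N\ge2n$ larger than all their parts. Let $V$ be a complex vector space
of dimension $N$, and let $\Fl$ be the variety of complete flags
$F=(0=F_0\subset F_1\subset\cdots\subset F_N=V)$. For any strict partition
$\la$ of length $p$ with parts less than $N$, we have
\begin{equation}\label{eq:mono}
N\ge1+\la_1\ge2+\la_2\ge\cdots\ge p+\la_p>p .
\end{equation}

Let $\phi\in\bigwedge^2V^*$. We say that $F\in\Fl$ is
\emph{$\la$-orthogonal} for $\phi$ if
\[
\phi(F_a,F_{a+\la_a})=0\qquad\text{for }1\le a\le\ell(\la).
\]
Fix a complete flag $E$ in $V^*$, and put
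\[
U_\nu=\sum_{c\le\ell(\nu)}E_c\wedge E_{c+\nu_c}\ \subset\ {\textstyle\bigwedge^2}V^* .
\]
If $z_1,\ldots,z_N$ is any basis of $V^*$ adapted to $E$, then by
\eqref{eq:mono} the elements $z_c\wedge z_d$ with $c<d\le c+\nu_c$ form a
basis of $U_\nu$.

\begin{prop}[\cite{Pr,PS}]\label{prop:tangent}
If $f^\nu_{\bla}=0$, then for general $(F^1,\ldots,F^s)\in\Fl^s$ there is a
nonzero $\phi\in U_\nu$ such that $F^j$ is $\la^j$-orthogonal for $\phi$
for every $j$.
\end{prop}

\begin{proof}
We translate the cited results into our notation. Let $X$ be the
component containing $V$ of the variety of maximal isotropic subspaces
of the quadratic space $V\oplus V^*$. Its Schubert classes $\tau_\la$ are
indexed by the strict partitions with parts less than $N$, and they
multiply as the $P_\la$ do \cite{Pr}. So $f^\nu_{\bla}$ is the
intersection number of $\tau_{\la^1},\ldots,\tau_{\la^s}$ and the class
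dual to $\tau_\nu$. By \cite[Section 2.2]{PS}, this number is nonzero if
and only if general translates of the corresponding Schubert cells
through the point $V$ are transverse at $V$.

We have $T_VX=\bigwedge^2V^*$, and the stabilizer of $V$ acts on it through
$GL(V)$. The Schubert variety of class $\tau_\la$ is defined by
$\dim(W\cap G_{N-\la_a})\ge a$ for $a\le\ell(\la)$, where $G$ is an
isotropic flag. If $V$ lies in its open cell, the induced flag $F$ on $V$
satisfies
\[
F_a=V\cap G_{N-\la_a},\qquad F_{a+\la_a}=V\cap G_{N-\la_a}^\perp .
\]
The tangent space of the cell consists of the $\phi$ for which $F$ is
$\la$-orthogonal. For the class dual to $\tau_\nu$, whose shifted diagram
is complementary to that of $\nu$, this space is a translate of $U_\nu$.
Acting by $GL(V)$, we may assume that it equals $U_\nu$. Since the
codimensions add up to $\dim X$, the $s+1$ tangent spaces are transverse
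exactly when their intersection is zero.
\end{proof}

We now count the parameters, first of $\phi$ and then of the flags. For
$K=\{c_1<\cdots<c_k\}\subset[\ell(\nu)]$, let $\Phi_K$ be the set of forms
which can be written as
\begin{equation}\label{eq:normal}
\phi=\sum_{t=1}^kz_{c_t}\wedge z_{d_t},\qquad c_t<d_t\le c_t+\nu_{c_t},
\end{equation}
where $z$ is a basis adapted to $E$ and the $2k$ indices are distinct.
These forms have rank $2k$. The set $\Phi_K$ is a finite union of orbits
of the stabilizer of $E$. In particular, it is constructible and stable
under nonzero scalars.

\begin{lemma}\label{le:forms}\hfill
\begin{enumerate}[\rm(a)]
\item Every nonzero $\phi\in U_\nu$ lies in $\Phi_K$ for some nonempty
$K\subset[\ell(\nu)]$.
\item $\dim\Phi_K\le\nu_K+2d(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Expand $\phi$ in an adapted basis, and let $d$ be the largest index
which occurs. Write $\phi=y\wedge z_d+\phi'$ with $0\ne y\in E_{d-1}$ and
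$\phi'\in\bigwedge^2E_{d-1}$. Let $c$ be the largest index occurring in
$y$, and replace $z_c$ by $y$. Next write $\phi'=z_c\wedge y'+\phi''$,
where $y'\in E_{d-1}$ and $\phi''$ involves neither $z_c$ nor $z_d$, and
replace $z_d$ by $z_d+y'$. The basis is still adapted, and
$\phi=z_c\wedge z_d+\phi''$.

Repeating this for $\phi''$ within the span of the remaining basis
vectors, we get $\phi=\sum_tz_{c_t}\wedge z_{d_t}$ with distinct indices
and $c_t<d_t$. Since $\phi\in U_\nu$, we have $d_t\le c_t+\nu_{c_t}$, and
hence $c_t\le\ell(\nu)$.

\medskip\noindent
(b) For $\phi$ as in \eqref{eq:normal}, let $Z$ be the span of
$z_{c_1},\ldots,z_{c_k}$. It lies in the Schubert cell
\[
X_K^\circ=\{Z\in\Gr(k,V^*)\,;\ \dim(Z\cap E_c)=\#(K\cap[c])\text{ for all }c\},
\]
which has dimension $d(K)$. Put $Z_t=Z\cap E_{c_t}$ and
$m_t=c_t+\nu_{c_t}$. The spaces
\[
M_t=\sum_{u\le t}Z_u\wedge E_{m_u}\qquad(0\le t\le k)
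\]
depend only on $Z$, and $\phi\in M_k$.

By \eqref{eq:mono}, we have $Z_t\subset E_{m_t}\subset E_{m_u}$ for
$u\le t$. It follows that $M_t=M_{t-1}+z_{c_t}\wedge E_{m_t}$ and
$z_{c_t}\wedge Z_t\subset M_{t-1}$. Thus $\dim M_t/M_{t-1}\le m_t-t$, and
\[
\dim M_k\le\sum_t(\nu_{c_t}+c_t-t)=\nu_K+d(K).
\]
Letting $Z$ vary in $X_K^\circ$ adds at most $d(K)$ parameters.
\end{proof}

Let $\phi$ have rank $2k$ with $k\le n$, and let $R\subset V$ be its
radical. Let $\la$ be one of the $\la^j$, put $p=\ell(\la)$, and suppose
that $F$ is $\la$-orthogonal for $\phi$. Set
\[
I^0=\{a\in[p]\,;\ F_a\not\subset R+F_{a-1}\}.
\]
By \eqref{eq:mono}, $F_p$ is isotropic. Its image in the symplectic space
$V/R$ has dimension $\#I^0$, so $\#I^0\le k$. We define the \emph{type} of
$F$ to be the $k$-element set
\[
I=I^0\cup\{p+1,\ldots,p+k-\#I^0\}\ \subset\ [N].
\]
By construction,
\begin{equation}\label{eq:rank}
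\dim\,(F_a+R)/R=\#(I\cap[a])\qquad\text{for }0\le a\le p .
\end{equation}

\begin{lemma}\label{le:flags}
For fixed $\phi$, the $\la$-orthogonal flags of type $I$ form a
constructible subset of $\Fl$ of codimension at least $\la_I+2d(I)$.
\end{lemma}

\begin{proof}
The set is defined by rank conditions, so it is constructible. We view
$\Fl$ as a tower of projective bundles, in which the $b$-th step chooses
the line $F_b/F_{b-1}$ in $V/F_{b-1}$. For each $b\in[N]$ we shall find a
subspace $W_b\subset V$ which contains $F_b$ and depends only on
$F_1,\ldots,F_{b-1}$. Its codimension will depend only on $b$ and $I$. The
sum of these codimensions is then a lower bound for the codimension of
our set. Put
\[
r_b=\#\{a\in I\,;\ a<b\le a+\la_a\},\qquad\text{so that}\qquad
\sum_{b=1}^Nr_b=\la_I .
\]

\medskip\noindent
{\bf Case 1:} $b\in I$ or $b>p$.

By \eqref{eq:mono}, the indices $a$ with $a<b\le a+\la_a$ form an initial
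segment $[a_0]$ of $[p]$, possibly empty. Let $W_b$ be the orthogonal of
$F_{a_0}$ with respect to $\phi$. It contains $F_b$ because $F$ is
$\la$-orthogonal, and its codimension is $r_b$ by \eqref{eq:rank}.

\medskip\noindent
{\bf Case 2:} $b\le p$ and $b\notin I$.

Take $W_b=R+F_{b-1}$. By \eqref{eq:mono}, every $a<b$ satisfies
$b\le a+\la_a$, so that $r_b=\#(I\cap[b-1])$. Hence the codimension of
$W_b$ is
\[
2k-r_b=r_b+2\,\#\{a\in I\,;\ a>b\}.
\]

\medskip
By the definition of the type, every pair $(b,a)$ counted in
\eqref{eq:inv} has $b\le p$. Therefore the codimensions add up to
$\la_I+2d(I)$.
\end{proof}

Let $K\subset[\ell(\nu)]$ and $I_1,\ldots,I_s\subset[N]$ be sets with
$k\ge1$ elements. We denote by $Y(\bI;K)$ the constructible set of all
$(\phi,F^1,\ldots,F^s)\in\Phi_K\times\Fl^s$ such that each $F^j$ is
$\la^j$-orthogonal for $\phi$ and has type $I_j$.

\begin{lemma}\label{le:admissible}
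If the projection $Y(\bI;K)\to\Fl^s$ has dense image, then $(\bI;K)$ is
admissible.
\end{lemma}

\begin{proof}
For $F\in\Fl$, consider the Schubert variety
\[
\Omega_I(F)=\{Z\in\Gr(k,V^*)\,;\
\operatorname{rank}(Z\to F_a^*)\le\#(I\cap[a])\text{ for all }a\}.
\]
Its class is $\sigma_{\pi(I)}$, while the class of the closure of
$X_K^\circ$ is dual to $\sigma_{\pi(K)}$.

Take a point of $Y(\bI;K)$, and let $Z\in X_K^\circ$ be as in the proof of
Lemma~\ref{le:forms}(b). The radical $R$ of $\phi$ is the common kernel of
the $2k$ linear forms in \eqref{eq:normal}. Hence $Z$ vanishes on $R$.
Fix $j$, and write $F=F^j$, $I=I_j$ and $p=\ell(\la^j)$. For $a\le p$, the
rank of $Z\to F_a^*$ is at most $\#(I\cap[a])$ by \eqref{eq:rank}. For
$a>p$, it is at most
\[
\min\{k,\ \#I^0+a-p\}=\#(I\cap[a]).
\]
Thus $Z\in\Omega_I(F)$.

It follows that
$X_K^\circ\cap\Omega_{I_1}(F^1)\cap\cdots\cap\Omega_{I_s}(F^s)$ is nonempty
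for general flags. By Kleiman's transversality theorem \cite{Kle}, the
product of the corresponding classes is nonzero. Now the product of
$\sigma_\kappa$ with the class dual to $\sigma_{\pi(K)}$ vanishes unless
$\kappa\subset\pi(K)$. Hence some such $\sigma_\kappa$ occurs in
$\sigma_{\pi(I_1)}\cdots\sigma_{\pi(I_s)}$.
\end{proof}

\section{Saturation}

The preceding estimates reproduce the inequalities of
Proposition~\ref{prop:typical} without any assumption of typicality. This
gives the main result of the paper.

\begin{theorem}\label{th:main}
Let $s\ge2$, and let $\la^1,\ldots,\la^s,\nu\in\Lambda^+$ satisfy
$|\nu|=\sum_j|\la^j|$.
\begin{enumerate}[\rm(a)]
\item If \eqref{eq:Q} holds for every admissible tuple with
$K\subset[\ell(\nu)]$, then $f^\nu_{\bla}\ne0$. The converse holds if all
the $\la^j$ are typical.
\item Assume that $\nu$ is sparse, or that $\la^j-2\delta$ is a partition
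for some $j$. Then $f^\nu_{\bla}\ne0$ if and only if $c^\nu_{\bla}\ne0$.
\item The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $f^{m\nu}_{m\bla}\ne0$ for some $m\ge1$.
\item $f^{m\nu}_{m\bla}\ne0$ for every $m\ge2$.
\item $c^\nu_{\bla}\ne0$.
\item There are Hermitian $n\times n$ matrices with spectra
$\la^1,\ldots,\la^s$ whose sum has spectrum $\nu$.
\end{enumerate}
\end{enumerate}
In particular, $2$ is a saturation factor for $\Uq$, and it is the least
one if $n\ge3$.
\end{theorem}

\begin{proof}
\noindent\textbf{Step 1}: We prove (a). Suppose that $f^\nu_{\bla}=0$. By
Proposition~\ref{prop:tangent} and Lemma~\ref{le:forms}(a), the images of
the finitely many sets $Y(\bI;K)$ cover a dense subset of $\Fl^s$. Hence
one of them has dense image. For this tuple we have $K\subset[\ell(\nu)]$,
and Lemma~\ref{le:admissible} shows that it is admissible.

Each nonempty fiber of $Y(\bI;K)\to\Fl^s$ consists of nonzero forms and is
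stable under nonzero scalars. Therefore
\[
\dim Y(\bI;K)\ge s\dim\Fl+1 .
\]
Projecting to $\Phi_K$ instead, we obtain from Lemma~\ref{le:forms}(b) and
Lemma~\ref{le:flags} that
\[
\dim Y(\bI;K)\le\nu_K+2d(K)+s\dim\Fl-\sum_j\bigl(\la^j_{I_j}+2d(I_j)\bigr).
\]
Together these give $\nu_K+2e(\bI;K)\ge1+\sum_j\la^j_{I_j}$, so that
\eqref{eq:Q} fails. This proves the first assertion.

If the $\la^j$ are typical and $f^\nu_{\bla}\ne0$, then $\nu$ is typical by
Proposition~\ref{prop:shift}(a), and Proposition~\ref{prop:typical} gives
the converse.

\medskip\noindent
\textbf{Step 2}: We prove (b). If $c^\nu_{\bla}\ne0$, then
Lemma~\ref{le:gap} verifies the hypothesis of (a), so
$f^\nu_{\bla}\ne0$. The opposite implication is
Proposition~\ref{prop:hall}.

\medskip\noindent
\textbf{Step 3}: We prove (c). By Theorem~\ref{th:horn}, conditions (iii)
and (iv) are equivalent, and for each $m\ge1$ they are equivalent to
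$c^{m\nu}_{m\bla}\ne0$. Thus (i) implies (iii) by
Proposition~\ref{prop:hall}. For $m\ge2$ the partition $m\nu$ is sparse,
so (iii) implies (ii) by (b). Clearly (ii) implies (i).

Finally, the triple in Example~\ref{ex:fail} satisfies (iii) and has
$f^\nu_{\la,\mu}=0$. Since the coefficients do not depend on $n$, the
number $1$ is not a saturation factor for any $n\ge3$.
\end{proof}

\begin{remark}
No system of linear inequalities can characterize nonvanishing at
atypical weights in general, even when the lengths are fixed. Let
$\nu=(4,3,2,1)$. By Poincar\'e duality on the variety $X$ with $N=5$, we
have $f^\nu_{\la,\mu}\ne0$ exactly when the parts of $\la$ and $\mu$ form
complementary subsets of $[4]$. This holds for the pairs
$((4,3),(2,1))$ and $((2,1),(4,3))$, but not for their midpoint
$((3,2),(3,2))$. So the converse in Theorem~\ref{th:main}(a) does require
a hypothesis.
\end{remark}

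\begin{corollary}\hfill
\begin{enumerate}[\rm(a)]
\item For each $r$, the tuples $(\bla,\nu)$ with $f^\nu_{\bla}\ne0$ and
$\ell(\nu)=r$ form a semigroup under addition.
\item Let $\la,\kappa\in\Lambda^+$ with $\kappa$ typical. Then
$\Bg(\kappa)$ is a $\gl(n)$-component of $B(\la)$, that is, $s_\kappa$
occurs in $P_\la$, if and only if $c^{\kappa+\delta}_{\la,\delta}\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By Proposition~\ref{prop:hall} and Theorem~\ref{th:horn}, a sum of two
such tuples has a nonzero Littlewood--Richardson coefficient. Its last
member is sparse, so Theorem~\ref{th:main}(b) applies.

\medskip\noindent
(b) By Proposition~\ref{prop:shift}(a) with $\mu=\delta$, the multiplicity
in question is $f^{\kappa+\delta}_{\la,\delta}$. The partition
$\kappa+\delta$ is sparse.
\end{proof}

\begin{corollary}\label{cor:complexity}
Let all partitions be given by lists of their parts in binary.
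\begin{enumerate}[\rm(a)]
\item If $\nu$ is sparse, or if all the $\la^j$ are typical, one can decide
in deterministic polynomial time whether $f^\nu_{\bla}\ne0$.
\item Computing $f^\nu_{\la,\mu}$ is $\#\mathrm P$-complete under Turing
reductions, even when $\nu$ is sparse and $\ell(\la)=2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Theorem~\ref{th:main}(b), or Proposition~\ref{prop:shift}(a) and
Corollary~\ref{cor:typical}, reduce the question to the occurrence of one
Schur function in a product of at most $2s-1$ others. This product is a
skew Schur function with at most $(2s-1)n$ rows. So we have to test a
single Littlewood--Richardson coefficient for positivity, which takes
polynomial time \cite{DM,MNS}.

\medskip\noindent
(b) A tableau in Stembridge's rule \cite[Theorem 8.3]{St} is determined by
the number of occurrences of each letter in each row. Its reading word
consists of $O(n^2)$ runs of equal letters, and the conditions of the rule
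can be checked one run at a time. Hence the function lies in
$\#\mathrm P$.

We reduce from counting the perfect matchings of a bipartite graph, which
is $\#\mathrm P$-hard \cite{Va}. Let the graph have vertex set $[v]$ and
$n-1\ge1$ edges. Put $a_j=n^x+n^y$ if the $j$-th edge is $\{x,y\}$, and set
\[
b=\sum_{x=1}^vn^x,\qquad a_n=2b,\qquad A=\sum_{j=1}^na_j>2b .
\]
No carries occur when the numbers $a_1,\ldots,a_{n-1}$ are added in base
$n$. Thus the subfamilies of $a=(a_1,\ldots,a_n)$ with sum $b$ correspond
to the perfect matchings, and they all have $v/2$ members. Since $n$
divides $b$ and every $a_j$, the number of perfect matchings is the
absolute value of the coefficient of $t^b$ in
\[
H(t)=(1+t)^{n-1}\prod_{j=1}^n(1-t^{a_j}).
\]

For $0\le d<A/2$, put $\la(d)=(A-d,d)$, and let $m_d$ be the number of
elements of weight $a$ in $B(\la(d))$. With $\mu=(A+2)\delta$,
Proposition~\ref{prop:shift}(b) gives $m_d=f^{\mu+a}_{\la(d),\mu}$, and
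$\mu+a$ is sparse. Write $Q_\la=2^{\ell(\la)}P_\la$. The Cauchy identity
\cite[III, \S8]{Mac} yields
$\prod_jQ_{(a_j)}(1,t)=\sum_dm_d\,Q_{\la(d)}(1,t)$. Substituting
$P_{(c,d)}(1,t)=\frac{1+t}{1-t}(t^d-t^c)$, we get
\[
2^nH(t)=(1-t)^{n-1}\sum_{0\le d<A/2}2^{\ell(\la(d))}\,m_d\,(t^d-t^{A-d}).
\]
As $n\le b<A/2$, the coefficient of $t^b$ on the right is
$4\sum_{i=0}^{n-1}(-1)^i\binom{n-1}{i}m_{b-i}$. Hence $n$ coefficients of
the stated kind determine the number of perfect matchings.
\end{proof}

We do not settle the complexity of deciding $f^\nu_{\la,\mu}\ne0$ for
arbitrary triples written in binary.

\end{document}
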